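\documentclass[reqno,12pt]{amsart}
\usepackage{amsmath,amsfonts,amssymb,mathrsfs}
\newtheorem{thm}{Theorem}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lthm}{Theorem A\!\!}
\newtheorem{lprop}[lthm]{Proposition A\!\!}
\newtheorem{defi}{Definition}
\numberwithin{equation}{section}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\newcommand{\RR}{\mathbb R}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\TT}{\mathbb T}
\newcommand{\dT}[1]{\Vert#1\Vert_{\TT}}

\title[Full-dimensional spectrum]
{Full-dimensional spectrum of one-dimensional Schr\"odinger operators\\
with quasi-periodic step potentials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $\alpha$ be irrational and $f$ a step function on the circle. We consider the
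discrete Schr\"odinger operator with potential $Vf(x+t\alpha)$. For almost every
$\alpha$, and for every $\alpha$ of bounded type, we prove that for almost every
position of the jumps of $f$ the spectrum has Hausdorff dimension exactly $1$
whenever $V$ is small enough. This is in contrast with the Fibonacci potential.
If $f$ is the indicator of an interval of length $\beta$, the result covers every
rational $\beta\ne1/2$. For each $V>0$, however large, the dimension is also $1$
for a set of $\beta$ of positive measure. In all these cases the transport
exponents take the ballistic value for every phase.
\end{abstract}

\maketitle

\section{Introduction}

The basic one-dimensional models of quasi-crystals are obtained by coding an
irrational rotation of $\TT=\RR/\ZZ$ by finitely many intervals. The corresponding
operator on $l^2(\ZZ)$ is
\begin{equation}\label{schr}
(H\psi)_t=\psi_{t-1}+\psi_{t+1}+Vf(x+t\alpha)\psi_t .
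\end{equation}
Here $\alpha=[0;a_1,a_2,\cdots]$ is the frequency, $V>0$ the coupling, $x$ the
phase, and $f:\TT\to\RR$ is a non-constant right-continuous step function. The
spectrum $\sigma(H)$ does not depend on $x$. The main example is the circle map
potential $f=\chi_{[0,\beta)}$, and we call $\beta$ the \emph{window}. Up to a
shift of the phase, the Sturm potential is the case $\beta=\alpha$.

Bellissard, Iochum, Scoppola and Testard (\cite{BIST}, 1989) showed that the Sturm
spectrum has Lebesgue measure zero. This raised the question whether its dimension
is smaller than $1$. Building on work of Raymond \cite{R}, Liu and Wen
(\cite{LW}, 2004) gave the following answer at large coupling.

\begin{lthm}\label{LW}
Let $\beta=\alpha$ and $V>20$. If $\liminf(a_1\cdots a_n)^{1/n}<\infty$, then
$0<\dim_H\sigma(H)<1$, and $\dim_H\sigma(H)\to0$ as $V\to\infty$. Otherwise
$\dim_H\sigma(H)=1$.
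\end{lthm}

Fan, Liu and Wen \cite{FLW} proved bounded distortion and constructed Gibbs-like
measures for bounded $(a_n)$ and large $V$. They deduced that the Hausdorff and
upper box dimensions equal the lower and upper pre-dimensions. Liu, Qu and Wen
\cite{LQW} extended this to all frequencies, and Cao and Qu \cite{CQ} studied
almost every frequency. For the golden mean the dimension lies strictly between
$0$ and $1$ at every coupling \cite{C,DGY}, and tends to $1$ as $V\to0$ \cite{DG}.
Luna \cite{Lu} obtained the same limit for frequencies of bounded type.

All these results concern the single window $\beta=\alpha$, where the trace map has
a conserved quantity. The qualitative theory extends to other windows. There is no
absolutely continuous spectrum (Kotani \cite{K}), and there are no eigenvalues for
almost every frequency and phase (Delyon and Petritis \cite{DP}). Damanik and Lenz
\cite{DL} proved that the spectrum has measure zero for every $\alpha$ and almost
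every $\beta$, and for every $\beta$ if $\alpha$ has bounded type. However, we know
of no result on the dimension for a typical window.

We show that typical windows behave differently from the Sturm window. Suppose
that $\limsup(a_1\cdots a_n)^{1/n}<\infty$. Then, for almost every position of the
jumps of $f$,
$$\dim_H\sigma(H)=1\quad\text{for all sufficiently small }V>0 .$$
The condition on the jumps is explicit. Moreover, for \emph{every} $V>0$ the same
equality holds for a set of windows of positive measure. In both cases the moments
of the position operator grow with ballistic exponents, for every phase. This is
false for the Fibonacci potential at large coupling \cite{DT07}.

In place of the trace map we use an \emph{effective coupling} $G_n(E)$. It is the
size of the jumps of $Vf$ as seen by the Bloch waves of the $n$-th periodic
approximation. Away from resonances, $1/G_n$ decreases by at most a constant from
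one approximation to the next, whatever the partial quotient. On the correct side
of a suitable resonance, it increases by a constant as large as we like. We can
therefore force $G_n\to0$ while restricting the energy at a small proportion of
the scales only.

The closest earlier result is that of Liu and Lv \cite{LL}, who proved that the
Thue--Morse spectrum has dimension $1$. The idea of selecting energies at which a
deviation from free motion stays small appears there, in terms of the Thue--Morse
trace map. Conjugating to rotations under a non-resonance condition along the
denominators $q_n$ is an idea of Avila, Fayad and Krikorian \cite{AFK}. The
treatment of a single resonance is in the spirit of Eliasson \cite{E}. The
counting in Lemma \ref{count} is of the kind used in \cite{dM,P}.

Section 2 describes the periodic approximations and states the results. Section 3
contains the proofs.

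\section{Spectral structure}

Let $\beta_1,\dots,\beta_k$ be the discontinuities of $f$, with jumps
$c_j=f(\beta_j)-f(\beta_j-)\neq0$. We write $\dT{\cdot}$ for the distance to $\ZZ$.
The convergents $\alpha_n=p_n/q_n$ of $\alpha$ satisfy
\begin{equation}\label{cf}
q_{n+D}\ge2^{(D-1)/2}q_n,\qquad
|q_n\gamma-p_n|\le\frac1{q_{n+1}}\quad
(\gamma=\alpha,\alpha_{n+1},\alpha_{n+2},\dots).
\end{equation}

We identify $\RR^2$ with $\mathbb C$ and denote by $[a,b]$ the real matrix
$\zeta\mapsto a\zeta+b\bar\zeta$. Its trace is $2\re a$, its determinant is
$|a|^2-|b|^2$ and its norm is $|a|+|b|$. Products are given by
$$[a,b]\,[a',b']=[aa'+b\bar b',\ ab'+b\bar a'].$$
Let $R_\theta=[e^{i\theta},0]$ and
$U=\left(\begin{smallmatrix}0&0\\1&0\end{smallmatrix}\right)$. For
$C\in SL(2,\RR)$ let $r(C)=C^Te_1\in\mathbb C$ be the first row of $C$. With
$r=r(C)$ we have $r(CR_\theta)=e^{-i\theta}r$ and
\begin{equation}\label{nil}
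C^{-1}UC=R_{\pi/2}\,rr^T=\left[\tfrac i2|r|^2,\ \tfrac i2r^2\right].
\end{equation}

The transfer matrices at the energy $E\in\RR$ are
$$A(x)=\begin{pmatrix}E-Vf(x)&-1\\1&0\end{pmatrix}
=R_{\pi/2}\exp\big((Vf(x)-E)U\big),$$
$$T^\gamma_L(x)=A(x+(L-1)\gamma)\cdots A(x),\qquad
M_n(x)=T^{\alpha_n}_{q_n}(x).$$
Through the second expression for $A(x)$, we regard them as elements of the
universal cover of $SL(2,\RR)$. The cover acts on the line of angles, and
$R_\theta$ acts as translation by $\theta$. Products are taken in the cover, while
entries, traces and norms refer to the underlying matrices. For a group element,
$1+O(\delta)$ means $\exp Y$ with $\|Y\|=O(\delta)$. Such an element moves every
angle by $O(\delta)$, and conjugation by a rotation does not change $\|Y\|$.

We use four standard facts; see \cite{DF,DS} for (A) and (B), and \cite{H} for (C).
\begin{itemize}
\item[(A)] Rotation number. The integrated density of states $\mathcal N$ is
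continuous and nondecreasing. Put
$$\tau(E)=1-\mathcal N(E),\qquad \rho(E)=\pi\tau(E).$$
For almost every $x$, $T^\alpha_L(x)$ moves every angle by $L\rho(E)+o(L)$.

\item[(B)] Thouless formula. The Lyapunov exponent satisfies
$$0\le\mathcal L(z)=\int\log|z-E|\,d\mathcal N(E),\qquad z\in\mathbb C.$$

\item[(C)] Denjoy--Koksma inequality. If $\gcd(p,q)=1$,
$|\gamma-p/q|\le q^{-2}$ and $\varphi$ has bounded variation on $\TT$, then
$$\Big|\sum_{0\le t<q}\varphi(x+t\gamma)-q\int\varphi\Big|\le2\Var\varphi .$$

\item[(D)] Change of potential. Let $T_t=A_{t-1}\cdots A_0$. Adding $d_t$ to the
potential at each site $t$ replaces $A_t$ by $A_t\exp(d_tU)$. By induction it
replaces $T_L$ by
$$T_LP_{L-1}\cdots P_0,\qquad P_t=\exp(d_tT_t^{-1}UT_t).$$
\end{itemize}

Fix $\eta\in(0,1/10)$. Unless we say otherwise, implicit constants depend only on
$k$ and $\eta$. A quantity is \emph{small} if it is less than a suitable positive
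constant depending only on $k$ and $\eta$.

\begin{lem}\label{rot}
Let $|\sin\theta|\ge\eta/2$ and $M=[a,b]=R_\theta\exp Y$, where $Y=[iy,z]$ with
$y\in\RR$ and $\delta=\|Y\|$ small. Then $M=SR_{\theta'}S^{-1}$, where
$$S=[\sqrt{1+|w|^2},w],\qquad \theta'=\theta+y+O(\delta^2),\qquad
w=\frac{ib}{2\sin\theta}+O(\delta^2).$$
In particular $S=1+O(\delta)$. For any $C$, with $r=r(C)$,
\begin{equation}\label{row}
|r(CS)|^2=|r|^2+2\re(w\bar r^2)+O(\delta^2|r|^2).
\end{equation}
\end{lem}
\begin{proof}
We have
$$SR_{\theta'}S^{-1}=\big[\cos\theta'+i(1+2|w|^2)\sin\theta',\
-2iw\sqrt{1+|w|^2}\sin\theta'\big].$$
Define $\theta'$ near $\theta$ by $\cos\theta'=\re a=\cos(\theta+y)+O(\delta^2)$,
and then define $w$ by equating the second components. The imaginary parts of the
first components agree, since both determinants are $1$ and both elements are close
to $R_\theta$. Finally $r(CS)=\sqrt{1+|w|^2}\,r+w\bar r$, which gives \eqref{row}.
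\end{proof}

\begin{defi}
An energy $E$ is \emph{$n$-tame} if $|\tr M_n(x)|\le2\sqrt{1-\eta^2}$ for all
$x\in\TT$. In this case
$$M_n(x)=CR_{\theta_n(x)}C^{-1},\qquad |\sin\theta_n(x)|\ge\eta,$$
and we call any such $C$ an \emph{$n$-frame} at $x$. The \emph{effective coupling}
is
$$G_n(E)=\sum_{j=1}^kV|c_j|\,|r_j|^2>0,$$
where $r_j$ is the first row of an $n$-frame at $\beta_j$.
\end{defi}

The real number $\theta_n(x)$ is unique. A frame is unique up to a rotation on the
right, so $G_n$ is well defined, and it does not depend on $\eta$. Since
$M_n(x+\alpha_n)=A(x)M_n(x)A(x)^{-1}$, the function $\theta_n$ has period $1/q_n$,
and $A(x)$ carries $n$-frames at $x$ to $n$-frames at $x+\alpha_n$.

We now state our results. The hypotheses are the following.
\begin{itemize}
\item[(H1)] $\limsup_{n\to\infty}\frac1n\log q_n<\infty$.
\item[(H2)] For some $\varepsilon_0>0$ the following set $\mathscr S$ has positive
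lower density. An integer $s\ge1$ belongs to $\mathscr S$ if the points
$$\pm q_s(\beta_j-\beta_l),\qquad c_j>0>c_l,$$
indexed by the sign and by $(j,l)$, are pairwise at distance at least
$\varepsilon_0$ in $\TT$.
\end{itemize}

Condition (H1) is equivalent to $\limsup(a_1\cdots a_n)^{1/n}<\infty$. It holds for
bounded type, and for almost every $\alpha$ by L\'evy's theorem.

For every $\alpha$, (H2) holds for almost every $(\beta_1,\dots,\beta_k)$. Indeed,
the difference of two of the points is $q_s$ times a nonzero integer linear form in
the $\beta_j$. By Weyl's theorem each of these finitely many sequences is almost
surely equidistributed, so any small $\varepsilon_0$ will do.

For $f=\chi_{[0,\beta)}$ we have
$\mathscr S=\{s:\dT{2q_s\beta}\ge\varepsilon_0\}$. Since $q_s$ and $q_{s+1}$ are
coprime, (H2) holds for every rational $\beta\in(0,1)$ other than $1/2$. It fails
for $\beta=\alpha$.

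\begin{defi}
A compact set $\mathcal K\subset\sigma(H)$ is \emph{slow} if for some $K$
\begin{equation}\label{slow}
\|T^\alpha_L(x)\|\le K(\log(L+2))^K,\qquad E\in\mathcal K,\ x\in\TT,\ L\ge1 .
\end{equation}
\end{defi}

\begin{thm}[Full dimension at small coupling]\label{weak}
Assume {\rm(H1)} and {\rm(H2)}, and let $J\subset(-2,2)$ be a nonempty open
interval. There is $V_0=V_0(\alpha,f,J)>0$ such that, for $0<V<V_0$, the set
$\sigma(H)\cap J$ contains slow sets of Hausdorff dimension arbitrarily close to
$1$. In particular,
$$\dim_H(\sigma(H)\cap J)=1 .$$
\end{thm}

\begin{thm}[Full dimension at any coupling]\label{any}
Assume {\rm(H1)}, and let $V>0$ and $\beta_0\in(0,1)$ be arbitrary. Let
$f=\chi_{[0,\beta)}$. For a set of $\beta\in(0,\beta_0)$ of positive Lebesgue
measure, $\sigma(H)$ contains slow sets of Hausdorff dimension arbitrarily close to
$1$. In particular $\dim_H\sigma(H)=1$ for these $\beta$.
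\end{thm}

For $p>0$ consider the time-averaged moments
$$\langle|X|^p\rangle(T)=\frac2T\int_0^\infty e^{-2t/T}
\sum_{l\in\ZZ}|l|^p\,|\langle e^{-itH}\delta_1,\delta_l\rangle|^2\,dt .$$

\begin{thm}[Ballistic exponents]\label{trans}
For the operators in Theorems \ref{weak} and \ref{any}, every phase $x$ and every
$p>0$,
$$\lim_{T\to\infty}\frac{\log\langle|X|^p\rangle(T)}{p\log T}=1 .$$
\end{thm}

For Theorem \ref{trans} we use the following case of \cite[Theorem 1]{DT03}.

\begin{lprop}[Damanik--Tcheremchantsev]\label{DT}
Let $\mathcal K\subset\RR$ be compact and nonempty, and let $a>0$. Suppose that
$\|T^\alpha_L(x)\|\le KL^a$ for all $E\in\mathcal K$, $x\in\TT$ and $L\ge1$. Then
for every phase there is $c>0$ such that, for large $T$,
$$\langle|X|^p\rangle(T)\ge c\,|\mathcal K_{1/T}|\,T^{\frac{p+1-2a}{1+a}-1},$$
where $|\mathcal K_{1/T}|$ is the measure of the $1/T$-neighbourhood of
$\mathcal K$.
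\end{lprop}

\noindent{\bf Remark.} The Fibonacci potential shows that (H2) cannot be omitted
from Theorem \ref{weak}. We do not claim that $V_0$ is uniform in $\alpha$ and $f$.
The window $\beta=1/2$, and the behaviour of a fixed typical window as
$V\to\infty$, are not covered.

\section{Bounded variation, resonance, full dimension}

We first show that frames vary little at the scale $1/q_n$.

\begin{prop}\label{frame}
Let $E$ be $n$-tame with $G=G_n(E)$ small. Put $q=q_n$, $\kappa=\theta_n/q$ and
$\Gamma=\{\beta_j+t/q:1\le j\le k,\ t\in\ZZ\}\subset\TT$. There are $n$-frames
$C(x)$, constant on the arcs $[y,y')$ between consecutive points of $\Gamma$, such
that:
\begin{itemize}
\item[(i)] $A(x)C(x)=C(x+\alpha_n)R_{\kappa(x)}$;
\item[(ii)] $C(y)^{-1}C(y-)=1+O(G)$ for $y\in\Gamma$;
\item[(iii)] $\Var\kappa=O(G)$ and $\max\kappa-\min\kappa=O(G/q)$;
\item[(iv)] $\sum_jVc_j|r_j|^2=O(G^2)$, where $r_j=r(C(\beta_j))$.
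\end{itemize}
\end{prop}
\begin{proof}
Write $T_t=T_t^{\alpha_n}$. The function $M_n$ is constant on the arcs. Let
$y\in\Gamma$ and let $C$ be an $n$-frame at $y$. The products defining $M_n(y)$ and
$M_n(y-)$ differ only at the times $t$ for which $y+t\alpha_n$ is some $\beta_j$.
There are at most $k$ such times, and at each of them $T_t(y)C$ is an $n$-frame at
$\beta_j$. By (D) and \eqref{nil},
\begin{equation}\label{left}
T_t(y-)C=T_t(y)C\,(1+O(G)),\qquad0\le t\le q .
\end{equation}
For $t=q$ the last factor is $\exp Y$, where the first component of $Y$ is
$-\frac i2\sum Vc_j|r_j|^2+O(G^2)$, the sum being over $\beta_j\in y+\ZZ/q$. By
Lemma \ref{rot}, some $C(1+O(G))$ is an $n$-frame at $y-$, and
$$\theta_n(y)-\theta_n(y-)=\frac12\sum_{\beta_j\in y+\ZZ/q}Vc_j|r_j|^2+O(G^2).$$
Since $\theta_n$ has period $1/q$, this proves (iii) and (iv).

Let $y_0<y_1<\dots<y_h=y_0+1/q$ be consecutive points of $\Gamma$, so $h\le k$.
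Choose frames successively on $[y_0,y_1),\dots,[y_{h-1},y_h)$ so that (ii) holds at
$y_1,\dots,y_{h-1}$. Extend them to $\TT$ by (i). This is consistent because
$M_nC=CR_{q\kappa}$.

Put $X(y)=C(y)^{-1}C(y-)$. Frames are unique up to rotations, so
$X(y_h)=R_\vartheta(1+O(G))$ for some $\vartheta\in\RR$. For $0\le t<q$, (i) and
\eqref{left} give
$$X(y+t\alpha_n)=R_{t\kappa(y)}\,(1+O(G))\,X(y)\,R_{-t\kappa(y-)},$$
and $t|\kappa(y)-\kappa(y-)|=O(G)$. Hence $X=R_\vartheta(1+O(G))$ at the $q$ points
of $y_h+\ZZ/q$, and $X=1+O(G)$ at the other points of $\Gamma$. The ordered product
of all the $X(y)$ around the circle telescopes to the identity of the cover. It
moves every angle by $q\vartheta+O(qG)$. Thus $\vartheta=O(G)$, and (ii) follows.
\end{proof}

From now on $C(x)$ and $r_j$ are as in Proposition \ref{frame}. All the $C(x)$ may
be multiplied on the right by a common rotation.

\begin{cor}\label{step}
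Under the same assumptions, let $n'>n$, let $\gamma$ be $\alpha$ or $\alpha_{n'}$,
and put $x_t=x+t\gamma$.
\begin{itemize}
\item[(i)] $C(x_L)^{-1}T^\gamma_L(x)C(x)$ is the product of
$R_{\kappa(x_0)+\dots+\kappa(x_{L-1})}$ and at most $k(1+L/q_{n+1})$ factors
$1+O(G)$.
\item[(ii)] $\kappa(x)=\rho+O(G/q)$ for all $x$.
\item[(iii)] If $Gq_{n'}/q_{n+1}$ is small, then
$$C(x)^{-1}M_{n'}(x)C(x)=R_{q_{n'}\rho}\big(1+O(Gq_{n'}/q_{n+1})\big).$$
\item[(iv)] If $\dT{q_{n+1}\tau(E)}\ge\eta$, then $E$ is $(n+1)$-tame, with
$(n+1)$-frames of the form $C(x)(1+O(G))$. Moreover, for some $K_0=K_0(k,\eta)>0$,
$$1/G_{n+1}\ge1/G_n-K_0 .$$
\end{itemize}
\end{cor}
\begin{proof}
We have
$$C(x_{t+1})^{-1}A(x_t)C(x_t)=C(x_t+\gamma)^{-1}C(x_t+\alpha_n)\,R_{\kappa(x_t)} .$$
Each point of $\Gamma$ on the short arc from $x_t+\alpha_n$ to $x_t+\gamma$
contributes one factor $1+O(G)$. Under $y\mapsto qy$ these arcs become consecutive
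arcs of length $|q\gamma-p_n|\le1/q_{n+1}$, and $\Gamma$ becomes a set of at most
$k$ points. Moving all rotations to the left gives (i).

Take $\gamma=\alpha$ and let $L\to\infty$. By (A) and the ergodic theorem,
$$\rho=\int\kappa+O(G/q_{n+1}).$$
With Proposition \ref{frame}(iii) this gives (ii).

Take $\gamma=\alpha_{n'}$ and $L=q_{n'}$. Then $x_L=x$, and (C) gives
$\sum_{t<L}\kappa(x_t)=L\int\kappa+O(G)$. This proves (iii).

In (iv) we have $|\sin q_{n+1}\rho|\ge2\eta$. By (iii) and Lemma \ref{rot}, $E$ is
$(n+1)$-tame with the stated frames, and $G_{n+1}\le G(1+K_0G)$.
\end{proof}

Note that $K_0$ does not depend on $a_{n+1}$. Next we let the energy vary.

\begin{prop}\label{energy}
Suppose that all energies in the closed interval between $E_0$ and $E_1$ are
$n$-tame, and that
$$\omega=q_n|\tau(E_0)-\tau(E_1)|+G_n(E_0)+G_n(E_1)$$
is small. Given the frames at $E_0$, those at $E_1$ can be chosen so that
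$$r_j(E_1)=r_j(E_0)(1+O(\omega)),\qquad1\le j\le k .$$
\end{prop}
\begin{proof}
Write $q=q_n$, $T_t=T^{\alpha_n}_t(0)$ and $\theta=\theta_n(0)$, and let a dot
denote $d/dE$. Choose an $n$-frame $C$ at $x=0$ which is smooth in $E$ and equals
the given one at $E_0$. After multiplying by a rotation depending on $E$, we may
assume $C^{-1}\dot C=[0,w]$. Put $u_t=r(T_tC)$. Since $\dot A=-AU$,
$$C^{-1}T_t^{-1}\dot T_tC=-\sum_{s<t}\left[\tfrac i2|u_s|^2,\tfrac i2u_s^2\right].$$
For $t=q$, differentiating $T_q=CR_\theta C^{-1}$ shows that the left side is
$[i\dot\theta,\,w(e^{-2i\theta}-1)]$. Hence
$$\dot\theta=-\frac12\sum_{s<q}|u_s|^2<0,\qquad |w|\le\frac{|\dot\theta|}{2\eta}.$$
So the logarithmic derivative of $T_tC$ has norm $O(|\dot\theta|)$ for $t\le q$,
and $|\dot u_t|=O(|\dot\theta|\,|u_t|)$. The function $\theta$ is monotone, and
$\theta(E_1)-\theta(E_0)=O(\omega)$ by Corollary \ref{step}(ii). Integrating, we
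get $u_t(E_1)=u_t(E_0)(1+O(\omega))$.

Normalize the frames at $E_1$ by $C(0)=C$. Choose $0\le t_j<q$ with
$\dT{t_j\alpha_n-\beta_j}\le1/q$. At both energies, Proposition \ref{frame}(i),(ii)
give $r_j=e^{it_j\theta/q}u_{t_j}(1+O(\omega))$. The claim follows.
\end{proof}

The next proposition is the key computation. It gives the change of the effective
coupling near a resonance. For an integer $m$ put
$$Z_j=V|c_j|\,r_j^2\,e^{-2\pi im\beta_j},\qquad
S_+=\sum_{c_j>0}Z_j,\qquad S_-=\sum_{c_j<0}Z_j .$$

\begin{prop}\label{res}
Let $n<h<n'$, let $m\ge q_n$ be an integer, and put
$$\mu=m/q_n,\qquad \varsigma=q_h/q_n,\qquad \Lambda=q_{n'}/q_n .$$
Let $E$ be $n$-tame with $G=G_n(E)$. Suppose that $G\Lambda$ is small and that
$$\tau(E)\equiv m\alpha_{n'}+\delta\pmod1,\qquad
\tfrac25\le q_{n'}|\delta|\le\tfrac35 .$$
Then $E$ is $n'$-tame, with $n'$-frames of the form $C(x)(1+O(G\Lambda))$, and
\begin{equation}\label{formula}
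G_{n'}=G-\frac{\im(S_+\overline{S_-})}{2\pi^2m\delta}
+O\Big(G^2\Big(\frac{\Lambda\mu}{\varsigma}+\varsigma\Big)+G^3\Lambda^2\Big).
\end{equation}
\end{prop}
\begin{proof}
Write $q=q_n$, $q'=q_{n'}$, $\gamma=\alpha_{n'}$, $x_t=x+t\gamma$ and
$\ell=q\gamma-p_n$. Thus $0<|\ell|\le1/q$. Fix $x$ and put $C=C(x)$. By Corollary
\ref{step}(iii),
$$[a,b]:=C^{-1}M_{n'}(x)C=R_{q'\rho}(1+O(G\Lambda)).$$
Since $\dT{q'\tau}\ge2/5$, Lemma \ref{rot} gives the tameness and the form of the
frames. To find $b$, we compute the second component $b^*$ of
$C^{-1}M_{n'}(x+\ell)C$ in two ways.

First, $x+\ell=x+q\gamma$ in $\TT$, so
$M_{n'}(x+\ell)=T^\gamma_q(x)M_{n'}(x)T^\gamma_q(x)^{-1}$. Corollary
\ref{step}(i),(ii) and Proposition \ref{frame}(ii) give
$C^{-1}T^\gamma_q(x)C=R_{q\rho}(1+O(G))$. Hence
\begin{equation}\label{first}
b^*=e^{2\pi iq\tau}b+O(G).
\end{equation}

Second, $f(y+\ell)-f(y)=\sum_jc_j\chi_j(y)$. Here $\chi_j$ is the indicator of
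$[\beta_j-\ell,\beta_j)$ if $\ell>0$, and minus the indicator of
$[\beta_j,\beta_j-\ell)$ if $\ell<0$. There are $q'|\ell|\le\Lambda$ times
$0\le t<q'$ with $\chi_j(x_t)\ne0$. At each of them, the same two results give
$$r(T^\gamma_t(x)C)=e^{-it\rho}r_j\,(1+O(G\Lambda)).$$
Expanding the product in (D) and using \eqref{nil}, we obtain
\begin{equation}\label{second}
b^*=b+\frac i2e^{iq'\rho}\sum_jVc_jr_j^2\,\Xi_j+O(G^2\Lambda^2),
\end{equation}
where $\Xi_j=\sum_{t<q'}\chi_j(x_t)e^{-2\pi it\tau}$.

We now evaluate $\Xi_j$. Let $\varphi(y)=\chi_j(y)e^{-2\pi im(y-x)}$, so that
$\Xi_j=\sum_{t<q'}e^{-2\pi it\delta}\varphi(x_t)$. Then $\Var\varphi=O(\mu)$ and
$$\int\varphi=e^{-2\pi im(\beta_j-x)}\,\frac{e^{2\pi im\ell}-1}{2\pi im}.$$
Put $\varphi_0=\varphi-\int\varphi$. On any block of $q_h$ consecutive times, (C)
applied to $\varphi$ and to $|\varphi|$ gives
$$\sum\varphi_0(x_t)=O(\mu),\qquad \sum|\varphi_0(x_t)|=O(\varsigma).$$
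On such a block $e^{-2\pi it\delta}$ varies by $O(\varsigma/\Lambda)$. The range
$0\le t<q'$ consists of at most $\Lambda/\varsigma$ blocks and one incomplete
block. Therefore
$$\Xi_j=\Big(\int\varphi\Big)\sum_{t<q'}e^{-2\pi it\delta}+O(\mathcal E),
\qquad \mathcal E=\frac{\Lambda\mu}{\varsigma}+\varsigma .$$
Also $e^{2\pi im\ell}=e^{2\pi iq\tau}+O(q|\delta|)$ and
$$\sum_{t<q'}e^{-2\pi it\delta}=\frac{1-e^{-2iq'\rho}}{2\pi i\delta}+O(1).$$
Since $m\ge q$, it follows that
$$\Xi_j=-e^{-2\pi im(\beta_j-x)}\,
\frac{(e^{2\pi iq\tau}-1)(1-e^{-2iq'\rho})}{4\pi^2m\delta}+O(\mathcal E).$$

By tameness and Corollary \ref{step}(ii), $|e^{2\pi iq\tau}-1|\ge\eta$. Comparing
\eqref{first} with \eqref{second}, we find
$$b=\frac{\sin(q'\rho)}{4\pi^2m\delta}\,(S_+-S_-)\,e^{2\pi imx}
+O(G\mathcal E+G^2\Lambda^2).$$
So the number $w$ of Lemma \ref{rot} is
$$w(x)=\frac{i\,(S_+-S_-)\,e^{2\pi imx}}{8\pi^2m\delta}
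+O(G\mathcal E+G^2\Lambda^2).$$
Apply \eqref{row} at $x=\beta_l$, multiply by $V|c_l|$ and sum over $l$. Up to the
error in \eqref{formula}, this gives
$$G_{n'}-G=\frac{\re\big(i(S_+-S_-)\overline{(S_++S_-)}\big)}{4\pi^2m\delta}
=-\frac{\im(S_+\overline{S_-})}{2\pi^2m\delta}.\qedhere$$
\end{proof}

The sign of $\delta$ is at our disposal. So a resonance can be used to lower $G$ as
soon as $\im(S_+\overline{S_-})$ is not too small. Condition (H2) provides such
resonances.

Assume (H1) and (H2), and let $d_0>0$ be at most the lower density of $\mathscr S$.
Fix an integer $\lambda\ge\max\{1,\ 6d_0^{-1}\limsup\frac1n\log q_n\}$. For an
integer $D\ge1$ put
$$D_1=D,\qquad D_2=10\lambda D,\qquad D_3=100\lambda^2D .$$
We call $n$ \emph{good} if $n+D_1\in\mathscr S$ and
\begin{equation}\label{good}
\log(q_{n+D_l}/q_n)\le\lambda D_l,\qquad l=1,2,3 .
\end{equation}
We have $\sum_{n\le N}\log(q_{n+D_l}/q_n)\le D_l\log q_{N+D_l}$. So each inequality
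in \eqref{good} fails on a set of upper density at most $d_0/6$, and the good
indices have lower density at least $d_0/2$.

From now on $Q\ge2^{20}$ is an even integer and $\eta=1/(2Q^2)$.

\begin{prop}\label{gain}
Let $D$ be large in terms of $k,Q,\varepsilon_0,\lambda$. There is $g_*>0$,
depending only on these numbers and on $D$, with the following property. Let $n$ be
good and $n'=n+D_3$. Let $I\subset(0,1)$ be an interval with $|I|\ge Q^{-2}/q_n$,
such that every $E\in\tau^{-1}(I)$ is $n$-tame with $G_n(E)\le g_*$.

Then there is an interval $I'\subset I$ of length $1/(5q_{n'})$ such that every
$E\in\tau^{-1}(I')$ is $n'$-tame, with $n'$-frames of the form
$C(x)(1+O(e^{\lambda D_3}G_n))$, and
$$1/G_{n'}(E)\ge1/G_n(E)+2^{D_3/4}.$$
\end{prop}
\begin{proof}
Let $\tau_0$ be the midpoint of $I$, and choose $E_0$ with $\tau(E_0)=\tau_0$. Put
$s=n+D_1$, $h=n+D_2$ and $R=\lceil k^2/\varepsilon_0\rceil$. Choose
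$m_0\in[q_s,2q_s)$ with $\dT{m_0\alpha-\tau_0}\le2/q_s$, and consider
$$m=m_0+tq_s,\qquad0\le t<R .$$

At the energy $E_0$, the quantity $\im(S_+\overline{S_-})$ is an exponential sum
$\sum_\xi z_\xi e^{2\pi it\xi}$ in $t$. Its frequencies $\xi$ are the points in
(H2). There are at most $k^2/2$ of them, and they are $\varepsilon_0$-separated.
By Proposition \ref{frame}(iv),
$$\sum_\xi|z_\xi|=\Big(\sum_{c_j>0}|Z_j|\Big)\Big(\sum_{c_j<0}|Z_j|\Big)
\ge\frac{G_n(E_0)^2}5 .$$
The mean square of the exponential sum over $0\le t<R$ is at least
$$\sum|z_\xi|^2-\frac{(\sum|z_\xi|)^2}{2R\varepsilon_0}
\ge\Big(\frac2{k^2}-\frac1{2k^2}\Big)\Big(\sum|z_\xi|\Big)^2 .$$
So we can fix $t$, and hence $m$, with
$|\im(S_+\overline{S_-})|\ge G_n(E_0)^2/(5k)$ at $E_0$.

Let $\tau_1$ be the representative of $m\alpha_{n'}$ modulo $1$ nearest to
$\tau_0$. Let $I'$ consist of the numbers $\tau_1+\delta$, where $\delta$ has the
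sign of $\im(S_+\overline{S_-})$ at $E_0$ and $2/5\le q_{n'}|\delta|\le3/5$. Since
$\dT{q_s\alpha}\le1/q_s$ and $|\alpha-\alpha_{n'}|\le q_s^{-2}$, every
$\tau\in I'$ satisfies
$$q_n|\tau-\tau_0|\le(2R+5)\,q_n/q_s\le(2R+5)\,2^{-(D-1)/2}.$$
For large $D$ this gives $I'\subset I$.

Let $E\in\tau^{-1}(I')$ and $G=G_n(E)$. As $\tau$ is monotone, Proposition
\ref{energy} applies to $E_0$ and $E$. If $D$ is large and $g_*$ is small, it shows
that $\im(S_+\overline{S_-})$ has the same sign at $E$ as at $E_0$, and modulus at
least $G^2/(10k)$. Proposition \ref{res} now yields
$$G_{n'}\le G-G^2\,\frac\Lambda\mu\left(\frac1{120k}
-O\Big(\frac{\mu^2}\varsigma+\frac{\varsigma\mu}\Lambda+G\Lambda\mu\Big)\right).$$
By \eqref{cf} and \eqref{good} we have $\mu\le(R+2)e^{\lambda D_1}$ and
$$2^{(D_2-1)/2}\le\varsigma\le e^{\lambda D_2},\qquad
2^{(D_3-1)/2}\le\Lambda\le e^{\lambda D_3}.$$
Hence $\mu^2/\varsigma\to0$ and $\varsigma\mu/\Lambda\to0$ as $D\to\infty$, and
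$\Lambda/\mu\ge2^{D_3/3}$ for large $D$. Choosing first $D$ and then $g_*$, we get
$G_{n'}\le G(1-2^{D_3/4}G)$. This implies the claim.
\end{proof}

We now build a Cantor set of values of $\tau$. Define $\nu(n)$ by
$$Q^{\nu(n)-2}<q_n\le Q^{\nu(n)-1},$$
and put $B_n=\{\tau:\dT{q_n\tau}<\eta\}$. An interval $[lQ^{-\nu},(l+1)Q^{-\nu}]$,
$l\in\ZZ$, is \emph{admissible of order $\nu$} if it misses $B_n$ for all $n$ with
$\nu(n)=\nu$.

\begin{lem}\label{count}
An interval of length $XQ^{-\nu}$, where $X\ge\sqrt Q$, contains at least $X/2$
admissible intervals of order $\nu$.
\end{lem}
\begin{proof}
By \eqref{cf}, at most $2\log_2Q+2$ indices have $\nu(n)=\nu$. For each of them, at
most $X/Q+2$ components of $B_n$ meet the given interval. A component has length
$2\eta/q_n<Q^{-\nu}$, so it meets at most two $Q$-adic intervals of order $\nu$.
The number of admissible intervals is therefore at least
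$$X-2-(4\log_2Q+4)(X/Q+2)\ge X/2.\qedhere$$
\end{proof}

Let $n_1$ be the first good index, and $n_{l+1}$ the first good index which is at
least $n_l+D_3^2$. Proposition \ref{gain} will be used only at the $n_l$. The total
gain in $1/G$ is measured by
$$\Phi(N)=2^{D_3/4}\,\sharp\{l:n_l<N\}-K_0N .$$
We have $\sharp\{l:n_l<N\}\ge D_3^{-2}\,\sharp\{\text{good }n<N\}$. We always take
$D$ so large, in terms of $k,Q,\varepsilon_0,d_0,\lambda$, that Proposition
\ref{gain} applies, that $2^{(D_3-1)/2}\ge Q$, and that
\begin{equation}\label{Phi}
\Phi(N)\ge N\quad\text{whenever}\quad\sharp\{\text{good }n<N\}\ge d_0N/3 .
\end{equation}
We also take $g_*$ small enough for Corollary \ref{step}. By \eqref{Phi},
$\Phi(N)\ge N$ for all large $N$. Consequently
$$\Delta(n)=\Phi(n)-\min_{N\ge n}\Phi(N)$$
is finite, and it vanishes for infinitely many $n$. Neither $\Delta$ nor $g_*$
depends on $V$.

\begin{defi}
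A \emph{seed} for $(Q,D)$ is a pair $(n,I)$, where $I\subset(0,1)$ is a closed
interval with $|I|\ge Q^{-1/2}/q_n$, such that every $E\in\tau^{-1}(I)$ is $n$-tame
and satisfies
$$1/G_n(E)\ge1/g_*+\Delta(n).$$
\end{defi}

\begin{prop}\label{cantor}
Let $(n_0,I)$ be a seed for $(Q,D)$, and put
$\varepsilon_D=2(\lambda D_3+1)D_3^{-2}\log_2Q$.
\begin{itemize}
\item[(i)] There is a compact set $F\subset I$ such that $\tau^{-1}(F)$ is slow and
$$\dim_HF\ge(1-\varepsilon_D)\Big(1-\frac{\log2}{\log Q}\Big).$$
\item[(ii)] For all large $N$ there are closed intervals $I_N\subset I$ with
$|I_N|\ge Q^{-2}/q_N$, such that every $E\in\tau^{-1}(I_N)$ is $N$-tame and
$\sup_{\tau^{-1}(I_N)}G_N\to0$.
\end{itemize}
\end{prop}
\begin{proof}
In this proof we consider only those $n_l$, $l\ge1$, which are at least $n_0$. The
constant $K$ may depend on all the data.

We construct a tree of admissible intervals. Its root is an admissible interval of
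order $\nu(n_0)$ in $I$. Let $J$ be an interval of order $\nu$ in the tree.
\begin{itemize}
\item If $\nu=\nu(n_l)$ for some $l$, apply Proposition \ref{gain} to $n_l$ and
$J$. Keep one admissible interval of order $\nu(n_l+D_3)>\nu$ in the resulting
interval.
\item Otherwise keep $Q/2$ admissible intervals of order $\nu+1$ in $J$.
\end{itemize}
Lemma \ref{count} provides the root and these intervals.

Call $N\ge n_0$ \emph{regular} if it lies in none of the open intervals
$(n_l,n_l+D_3)$. We claim that if $N$ is regular and $\tau(E)$ lies in an interval
of the tree of order $\nu(N)$, then $E$ is $N$-tame and
\begin{equation}\label{budget}
1/G_N\ge1/G_{n_0}+\Phi(N)-\Phi(n_0)\ge1/g_* .
\end{equation}
This follows by induction on $N$. If $N$ is not one of the $n_l$, then $N+1$ is
regular and the intervals of order $\nu(N+1)$ miss $B_{N+1}$. So Corollary
\ref{step}(iv) applies. If $N=n_l$, the claim for $N$ justifies the use of
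Proposition \ref{gain}, which gives the claim for $N+D_3$.

(i) Let $F$ be the limit set of the tree. Put a probability measure on $F$ by
dividing mass equally among children. If $\nu(n_l)\le\nu$, then
$n_l\le2\nu\log_2Q+1$. By \eqref{good}, each use of Proposition \ref{gain} passes
at most $\lambda D_3+1$ orders without branching. So there is branching at all but
$\varepsilon_D\nu+K$ of the orders up to $\nu$. Every interval of length $Q^{-\nu}$
thus has mass at most $K(Q/2)^{-(1-\varepsilon_D)\nu}$. The mass distribution
principle gives the bound for $\dim_HF$.

The set $\tau^{-1}(F)$ is compact. On it, \eqref{budget} gives $G_N\le K/(N+1)$ for
regular $N$. The $n_0$-frames are uniformly bounded, by tameness and compactness.
Frames at consecutive regular indices differ by a rotation and a factor
$1+O(e^{\lambda D_3}G_N)$. Hence all $N$-frames have norm at most $K(N+1)^K$.

Given $L\ge q_{n_0}$, let $N$ be the last regular index with $q_N\le L$. Then
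$L/q_{N+1}\le e^{\lambda D_3}$ and $N\le2\log_2L+1$. So Corollary \ref{step}(i)
gives \eqref{slow}. In particular the solutions of $H\psi=E\psi$ are polynomially
bounded, which implies $\tau^{-1}(F)\subset\sigma(H)$.

(ii) If $N$ is regular, take any interval of the tree of order $\nu(N)$. If
$n_l<N<n_l+D_3$, repeat the construction up to the order $\nu(N)$, but use only the
second rule from the order $\nu(n_l)$ on. By \eqref{budget} and Corollary
\ref{step}(iv), $1/G$ stays above $\Phi(n_l)-\Phi(n_0)-K_0D_3$ at the indices from
$n_l$ to $N$. This bound tends to infinity with $N$.
\end{proof}

\begin{cor}\label{full}
If $(n_0,I)$ is a seed for some $(Q,D)$, then $\tau^{-1}(I)$ contains slow sets of
Hausdorff dimension arbitrarily close to $1$.
\end{cor}
\begin{proof}
Given $\varepsilon>0$, choose $Q'\ge Q^4$ and then $D'$ so large that the bound in
Proposition \ref{cantor}(i) exceeds $1-\varepsilon$. The function $\Delta$ of
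$(Q',D')$ vanishes at infinitely many $N$. For such an $N$, large enough,
Proposition \ref{cantor}(ii) shows that $(N,I_N)$ is a seed for $(Q',D')$. Here we
use that tameness persists when $\eta$ is decreased. We obtain $F\subset I$ such
that $\dim_HF>1-\varepsilon$ and $\mathcal K=\tau^{-1}(F)$ is slow.

It remains to show that $\tau|_{\mathcal K}$ is H\"older continuous with every
exponent less than $1$, for then $\dim_H\mathcal K\ge\dim_HF$. Let
$E\in\mathcal K$ and let $y>0$ be close to $0$. Put $B=K(\log(2+1/y))^K$, with $K$
as in \eqref{slow}, and $L=\lfloor1/(By)\rfloor$. Expanding in powers of $y$, we
see that at the energy $E+iy$
$$\|T^\alpha_L(x)\|\le B(1+By)^L\le eB .$$
By subadditivity, $\mathcal L(E+iy)\le\log(eB)/L=y^{1-o(1)}$, uniformly on
$\mathcal K$. On the other hand, (B) gives
$$\mathcal L(E+iy)\ge\mathcal L(E+iy)-\mathcal L(E)
\ge\frac{\log2}2\big(\mathcal N(E+y)-\mathcal N(E-y)\big).$$
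This is the required estimate.
\end{proof}

\begin{proof}[Proof of Theorem \ref{weak}]
Take $Q=2^{20}$ and fix $D$ as above. Let $\tau^0$ be the function $\tau$ for
$V=0$, so that $E=2\cos\pi\tau^0(E)$ on $[-2,2]$. Choose $n$ and a closed interval
$I\subset\tau^0(J)$ of length $1/(2q_n)$ on which $\dT{q_n\tau}\ge1/4$.

As $V\to0$, $\tau\to\tau^0$ uniformly. So for small $V$ the set $\tau^{-1}(I)$ lies
in a fixed compact subset of $J$ on which $\dT{q_n\tau^0}\ge1/5$. On that set
$M_n(x)$ converges, uniformly in $x$ and $E$, to the free matrix, whose trace is
$2\cos\pi q_n\tau^0$. Hence these energies are $n$-tame and their frames are
bounded. It follows that $G_n\to0$ uniformly as $V\to0$.

Since $g_*$ and $\Delta(n)$ do not depend on $V$, the pair $(n,I)$ is a seed for
all sufficiently small $V>0$. Corollary \ref{full} completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{any}]
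We look for a seed at energies where the Bloch waves almost vanish on the window.
Let $\epsilon>0$ be an absolute constant, fixed below. Let $n$ be large, $q=q_n$,
and let $\beta$ range over the interval
$$W_n=\{\beta>0:\ \epsilon\le\epsilon_1\le2\epsilon\},\qquad
\epsilon_1=\frac{Vq\beta^2}{\sin\pi\alpha}.$$
Both $\beta$ and $|W_n|$ are of order $q^{-1/2}$.

\smallskip
\emph{Step 1: tame energies with small effective coupling.} Consider
$$E=2\cos\phi,\qquad \phi=\pi\alpha_n+\epsilon_2\beta/q,\qquad
0\le\epsilon_2\le\epsilon .$$
For real $x$ define the matrix
$$\hat C(x)=\frac1{\sqrt{\sin\phi}}
\begin{pmatrix}1&0\\\cos\phi&\sin\phi\end{pmatrix}
R_{\pi x}\diag(\beta^{1/2},\beta^{-1/2}).$$
Then $\hat C(x+1)=-\hat C(x)$. For $0\le x\le\beta$, the first row of $\hat C(x)$
is
\begin{equation}\label{node}
\hat r(x)=\sqrt{\beta/\sin\pi\alpha}\ \big((1,-\pi x/\beta)^T+o(1)\big),
\qquad n\to\infty .
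\end{equation}
The first matrix in the definition of $\hat C$ conjugates the free transfer matrix
to $R_\phi$. With \eqref{nil}, this shows that
$\hat C(x+\alpha_n)^{-1}A(x)\hat C(x)$ equals
$$\exp\Big(\frac{\epsilon_2}qR_{\pi/2}\diag(\beta^2,1)\Big)\,
\exp\big(Vf(x)R_{\pi/2}\,\hat r(x)\hat r(x)^T\big).$$

Multiply these matrices over one period. The norms of the exponents add up to
$O(\epsilon)$. The points $x+t\alpha_n$ are equally spaced in $\TT$ and
$q\beta\to\infty$, so the sum of the exponents is given by a Riemann sum. For large
$n$ we obtain, with an absolute implicit constant,
$$(-1)^{p_n}\hat C(x)^{-1}M_n(x)\hat C(x)
=\exp\big(R_{\pi/2}\Omega+O(\epsilon^2)\big),$$
$$\Omega=\epsilon_1\begin{pmatrix}1&-\pi/2\\-\pi/2&\pi^2/3\end{pmatrix}
+\epsilon_2\begin{pmatrix}0&0\\0&1\end{pmatrix}.$$
The matrix $\Omega/\epsilon$ stays in a fixed compact set of positive definite
matrices. So, if $\epsilon$ is small enough, the exponential is conjugate, by a
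matrix of bounded norm, to the rotation through the angle
$$\sqrt{\pi^2\epsilon_1^2/12+\epsilon_1\epsilon_2}+O(\epsilon^2).$$
We fix $\epsilon<1/10$ so small that this angle lies in $[\epsilon/2,3\epsilon]$,
and that its values at $\epsilon_2=0$ and $\epsilon_2=\epsilon$ differ by at least
$\epsilon/3$. We then fix $Q$ with $Q^{-1/2}\le\epsilon/20$.

All these energies are $n$-tame. By \eqref{node} at $x=0$ and $x=\beta$,
\begin{equation}\label{smallG}
G_n\le Kq^{-1/2},\qquad K=K(\alpha,V).
\end{equation}
The angle $\theta_n$ is continuous in $E$, and $\theta_n=\pi q\tau+O(G_n)$ by
Corollary \ref{step}(ii). So for large $n$ the values of $\tau$ fill an interval of
length at least $\epsilon/(10q)$. Let $I$ be its closed middle half. Then
$|I|\ge Q^{-1/2}/q$. By monotonicity of $\tau$, the set $\tau^{-1}(I)$ consists of
energies of the above form.

\smallskip
\emph{Step 2: choice of the window.} Take $\varepsilon_0=1/20$ and $d_0=1/8$. Then
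$\lambda,D,g_*$ can be fixed independently of $n$ and $\beta$. Put
$$X_N(\beta)=\sum_{s=1}^N\cos(4\pi q_s\beta).$$
Since $\sum_{1\le s'<s}(q_s-q_{s'})^{-1}<\infty$, we have
$\int_{W_n}X_N^2\,d\beta\le N|W_n|+O(1)$. By Chebyshev's inequality, the proportion
of $\beta\in W_n$ with $X_N>N/3$ is at most $K(N^{-1}+q^{1/2}N^{-2})$. The sum of
these bounds over the powers of two $N\ge q^{1/3}$ tends to $0$ as $n\to\infty$.

Take $\beta\in W_n$ outside these exceptional sets. If $X_N\le N/3$, then at least
$N/4$ of the indices $s\le N$ belong to $\mathscr S$, because
$\frac34\cos\frac\pi{10}-\frac14>\frac13$. Hence
$$\sharp(\mathscr S\cap[1,N])\ge N/8\quad\text{for all }N\ge2q^{1/3},$$
and (H2) holds with our constants. The set where \eqref{good} fails does not depend
on $\beta$, and has upper density at most $1/16$. So, for large $n$, \eqref{Phi}
applies to all $N\ge2q^{1/3}$. Therefore
$$\Delta(n)\le2^{D_3/4}n+2K_0q^{1/3}=o(q^{1/2}).$$
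By \eqref{smallG}, $(n,I)$ is a seed when $n$ is large. Corollary \ref{full} thus
applies to a proportion $1-o(1)$ of the windows in $W_n$, and
$W_n\subset(0,\beta_0)$ for large $n$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{trans}]
Let $\mathcal K$ be a slow set with $\dim_H\mathcal K>1-\varepsilon$. Its lower box
dimension also exceeds $1-\varepsilon$, so
$|\mathcal K_{1/T}|\ge T^{-\varepsilon}$ for large $T$. Proposition A\ref{DT}
applies with every $a>0$. Letting $a$ and $\varepsilon$ tend to $0$, we see that
the lower limit is at least $1$. The upper limit is at most $1$ by the general
ballistic bound $\langle|X|^p\rangle(T)\le K_pT^p$, $T\ge1$.
\end{proof}

\end{document}
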